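\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite speed of propagation for a thin film Muskat problem]{A short proof of finite speed of propagation\\ for a thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-negative weak solution to the thin film Muskat problem on the line is shown to propagate with finite speed, its support advancing by at most a multiple of $t^{1/3}$. Lauren\c cot and Matioc obtained this result for solutions obeying an additional local energy estimate. The present proof uses no energy estimate and consists of a single comparison with an explicit quartic function. It also gives a waiting time criterion in terms of the initial mass.
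\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Two immiscible fluids lying one above the other in a porous medium move according to a free boundary problem going back to Muskat \cite{Mu34}. When both layers are thin and gravity is the only driving force, Escher, Matioc, and Matioc \cite{EMM12} reduced it to the system
\begin{subequations}\label{eq:problem}
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{rcl}
\p_t f & = & \p_x\left( f \p_x\left( (1+R) f +R g\right)\right),\\[1ex]
\p_t g & = & R_\mu\p_x\left( g \p_x\left( f + g \right)\right),
\end{array}
\right.
\qquad (t,x)\in (0,\infty)\times \R,
\end{equation}
which we consider with the initial data
\begin{equation}\label{eq:ic}
(f,g)(0)=(f_0,g_0).
\end{equation}
\end{subequations}
Here $f\ge0$ and $g\ge0$ are the thicknesses of the lower and the upper layer, and the positive parameters $R$ and $R_\mu$ are determined by the densities and viscosities of the fluids.

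For $g=0$, \eqref{eq:sys} becomes the porous medium equation. The support of a solution to that equation spreads with finite speed, and its boundary may remain at rest for a while before it starts to move. Both facts are classically proved with barriers, see \cite{ACK83,Kn77,Va07}. In the absence of a comparison principle one usually turns to localized energy estimates, as in \cite{Be96,DPGG03} and, more recently, \cite{Ut26}. This is the route by which Lauren\c cot and Matioc \cite{LM17} extended both properties to \eqref{eq:sys}. The aim of this note is to show that a barrier argument does apply to \eqref{eq:sys}, once a suitable linear combination of the two equations has been integrated twice in space.

We first fix the notion of solution. Let $\cK$ be the set of non-negative functions in $L_1(\R,(1+x^2)dx)\cap L_2(\R)$.

\begin{defn}\label{Def1}
Let $(f_0,g_0)\in\cK^2$. We call $(f,g):[0,\infty)\to\cK^2$ a weak solution to \eqref{eq:problem} if
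\begin{itemize}
\item[$(i)$] $f,g\in L_\infty(0,T;L_2(\R))\cap L_2(0,T;H^1(\R))$ for every $T>0$,
\item[$(ii)$] $f,g\in C([0,\infty);H^{-1}(\R))$ and \eqref{eq:ic} holds,
\end{itemize}
and if, for every $t\ge0$ and $\xi\in C_0^\infty(\R)$,
\begin{equation}\label{weak}
\left\{
\begin{aligned}
&\int_\R (f(t)-f_0)\,\xi\, dx+\int_0^t\int_\R f\,\p_x\big((1+R)f+Rg\big)\,\p_x\xi\, dx\, ds=0,\\[1ex]
&\int_\R (g(t)-g_0)\,\xi\, dx+R_\mu\int_0^t\int_\R g\,\p_x(f+g)\,\p_x\xi\, dx\, ds=0.
\end{aligned}
\right.
\end{equation}
\end{defn}

This is \cite[Definition~1.1]{LM17}, except that $(i)$ is only required on bounded time intervals, so that all solutions considered there are covered. Weak solutions are constructed in \cite{LM13}, using the gradient flow structure associated with the energy
\[
\E(f,g):=\frac12\int_\R\big[f^2+R(f+g)^2\big]\, dx,
\]
and in \cite[Theorem~3.1]{LM17} by regularization. With the notation
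\begin{equation}\label{const}
\lambda:=\frac12\min\Big\{R,\frac{R_\mu^2}{R}\Big\},\qquad
\Lambda:=\frac12\max\Big\{1+R,\frac{R_\mu^2}{R}\Big\},\qquad
M:=\int_\R\Big(f_0+\frac{R}{R_\mu}g_0\Big)\, dx,
\end{equation}
the main result reads as follows.

\begin{thm}[Finite speed of propagation]\label{MT1}
Let $(f,g)$ be any weak solution to \eqref{eq:problem}, and set $C_*:=\sqrt{\lambda}/(288\Lambda)$ and $C^*:=(36\Lambda M)^{1/3}$.
\begin{itemize}
\item[$(i)$] If $a\in\R$, $r_0>0$, and $\supp(f_0+g_0)\cap(a-r_0,a+r_0)=\emptyset$, then
\[
\supp(f(T)+g(T))\cap(a-r_0/2,a+r_0/2)=\emptyset
\]
for every $T>0$ with $T\,\E^{1/2}(f_0,g_0)\le C_*r_0^{5/2}$.
\item[$(ii)$] For every $T>0$, each point of $\supp(f(T)+g(T))$ lies at distance at most $C^*T^{1/3}$ from $\supp(f_0+g_0)$. In particular, $\supp(f_0+g_0)\subset[-b_0,b_0]$ implies
\[
\supp(f(T)+g(T))\subset\big[-b_0-C^*T^{1/3},\,b_0+C^*T^{1/3}\big].
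\]
\end{itemize}
\end{thm}

Theorem~\ref{MT1} contains \cite[Theorem~1.2]{LM17}, where the solution is assumed in addition to satisfy a local energy estimate. Whether that estimate holds for all weak solutions, or for those of \cite{LM13}, is left open in \cite{LM17}. The proof given there, which is the only earlier one we know of, combines the local energy estimate with a weighted Gagliardo--Nirenberg inequality and a differential inequality in the manner of Bernis \cite{Be96}. This yields $(i)$ and the rate $T^{2/5}$. The rate $T^{1/3}$ then requires the decay of the energy established in \cite{LM15} and a lemma on functional inequalities from \cite{Be96}. None of these ingredients is used below.

\begin{rem}\label{R1}
\begin{itemize}
\item[$(a)$] The powers of $T$ and $M$ in $(ii)$ are optimal. Indeed, for $g=0$ the Barenblatt solutions of mass $M$ have supports of radius $(9(1+R)M(t+t_0)/2)^{1/3}$, $t_0>0$.
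\item[$(b)$] The data enter $C^*$ only through $M$. Splitting the integral defining $M$ at $|x|=1$ bounds it in terms of the initial energy and second moments, which recovers \cite[Remark~1.3~$(b)$]{LM17}.
\end{itemize}
\end{rem}

The same comparison produces waiting times.

\begin{thm}[Waiting time phenomena]\label{MT2}
Let $(f,g)$ be any weak solution to \eqref{eq:problem} and let $x_0\in\R$ satisfy
\begin{equation}\label{flat}
\limsup_{r\to0}\frac1{r^3}\int_{x_0-r}^{x_0+r}(f_0+g_0)\, dx<\infty.
\end{equation}
Then there is $T_*>0$ such that $f(t,x_0)=g(t,x_0)=0$ for almost every $t\in(0,T_*)$. If moreover $x_0$ is an endpoint of an open interval on which $f_0+g_0$ vanishes, then $x_0\in\overline{\R\setminus\supp(f(T)+g(T))}$ for all $T\in(0,T_*]$.
\end{thm}

By the Cauchy--Schwarz inequality, \eqref{flat} follows from the $L_2$-flatness assumed in \cite[Theorem~1.4]{LM17}. The endpoint condition is not stated there, but it cannot simply be dropped, see Remark~\ref{R2}. For the porous medium equation, \eqref{flat} is the sharp criterion known from \cite{Al85,CS85,Va84}.

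The proofs occupy Section~\ref{Sec2}, and the devices they use have earlier sources. The combination $f+Rg/R_\mu$ serves in \cite[Lemma~3.6]{LM17} to control second moments. Adding the equations of a system and applying the maximum principle to a potential of the sum is a known technique for reaction-diffusion systems, see Caputo and Vasseur \cite{CV09}. Here the potential turns out to be a subsolution to the dual porous medium equation studied by Bernis, Hulshof, and V\'azquez \cite{BHV93}. Our barrier is the second primitive of the quadratic blow-up solution familiar from the theory of waiting times \cite{ACK83,Va07}, and differentiating a maximum in time is a standard argument, see for instance \cite{CE98}. Our contribution is the observation that these devices together settle the question for \eqref{eq:sys}.

\section{Finite speed of propagation}\label{Sec2}

We fix a weak solution $(f,g)$ to \eqref{eq:problem} and define
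\[
u:=f+\frac{R}{R_\mu}g,\qquad e:=\frac12\big[f^2+R(f+g)^2\big],\qquad W(t):=\int_0^te(s)\, ds,
\]
as well as $u_0:=u(0)$. The functions $u(t)$ and $f(t)+g(t)$ have the same support. Since $f$ and $g$ are non-negative, we have $\sqrt R\,(f+g)\le\sqrt{2e}\le\sqrt{1+R}\,f+\sqrt R\,g$, whence
\begin{equation}\label{equiv}
\lambda u^2\le e\le\Lambda u^2.
\end{equation}

Elements of $H^1(\R)$ are identified with their bounded continuous representatives. As $H^1(\R)$ is an algebra, $e\in L_1(0,T;H^1(\R))$ for all $T>0$. Therefore $W:[0,\infty)\to H^1(\R)$ is continuous and, by Lebesgue's differentiation theorem for Bochner integrals \cite[Section~V.5]{Yo80}, differentiable at almost every $t$ with derivative $e(t)$. Also, $W$ is non-negative and non-decreasing in time.

Now observe that
\[
\p_xe=f\,\p_x\big((1+R)f+Rg\big)+Rg\,\p_x(f+g).
\]
Adding $R/R_\mu$ times the second equation of \eqref{weak} to the first one thus gives
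\begin{equation}\label{pot}
u(t)=u_0+\p_x^2W(t)\quad\text{in $\mathcal D'(\R)$, for every $t\ge0$.}
\end{equation}
The system will only be used through \eqref{equiv} and \eqref{pot}.

\begin{lemma}\label{L1}
Let $x_0\in\R$ and $T>0$ be such that
\begin{equation}\label{mass}
\int_{x_0-r}^{x_0+r}u_0\, dx\le\frac{r^3}{36\Lambda T}\qquad\text{for all $r>0$.}
\end{equation}
Then $W(T,x_0)=0$.
\end{lemma}

\begin{proof}
After a translation, $x_0=0$. For $t\in[0,T)$ and $x\in\R$ we set
\[
U(t,x):=\int_0^x\int_0^yu_0(z)\, dz\, dy+W(t,x),\qquad V(t,x):=\frac{x^4}{144\Lambda(T-t)}.
\]
By \eqref{pot}, a direct computation, and \eqref{mass}, respectively,
\begin{equation}\label{UV}
\p_x^2U(t)=u(t),\qquad \p_tV=\Lambda(\p_x^2V)^2,\qquad U(0)\le V(0).
\end{equation}
Since $U(t,x)\le M|x|+\|W(T)\|_\infty$ and $V(t,x)\ge V(0,x)$, there is $L>0$ such that $U(t,x)<V(t,x)$ whenever $|x|\ge L$ and $t\in[0,T)$. On the other hand, $(U-V)(t,0)=W(t,0)\ge0$. Hence the maximum
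\[
m(t):=\max_{x\in\R}\,(U-V)(t,x)
\]
is attained in $(-L,L)$, and it satisfies $m(t)\ge W(t,0)\ge0$ and $m(0)=0$. It is locally absolutely continuous on $[0,T)$, because
\[
|m(t)-m(s)|\le\int_s^t\|e(\sigma)\|_\infty\, d\sigma+V(t,L)-V(s,L),\qquad 0\le s\le t<T.
\]

For almost every $t\in(0,T)$, the derivative $m'(t)$ exists, $W'(t)=e(t)$ in $H^1(\R)$, and $f(t),g(t)\in H^1(\R)$. Fix such a time $t$ and a point $y$ at which $(U-V)(t,\cdot)$ is maximal. As $u(t)$ is continuous, $U(t)$ is of class $C^2$ by \eqref{UV}, and the maximality of $y$ gives
\[
0\le u(t,y)=\p_x^2U(t,y)\le\p_x^2V(t,y).
\]
Next, the function $s\mapsto m(s)-(U-V)(s,y)$ is non-negative, vanishes at $s=t$, and is differentiable there, so that its derivative at $t$ is zero. In view of \eqref{equiv} and \eqref{UV}, we obtain
\[
m'(t)=e(t,y)-\p_tV(t,y)\le\Lambda\Big[u(t,y)^2-\big(\p_x^2V(t,y)\big)^2\Big]\le0.
\]
Consequently $0\le W(t,0)\le m(t)\le m(0)=0$ for all $t\in[0,T)$, and we conclude by letting $t\to T$.
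\end{proof}

It remains to check \eqref{mass} in each of the situations described in the Introduction.

\begin{proof}[Proof of Theorem~\ref{MT1}]
Let $T>0$ and let $\Omega$ be an open set on which $u_0$ vanishes. If \eqref{mass} holds at every $x_0\in\Omega$, then $W(T)=0$ in $\Omega$ by Lemma~\ref{L1}, and \eqref{pot} yields
\begin{equation}\label{empty}
\supp u(T)\cap\Omega=\emptyset.
\end{equation}

$(i)$ Take $\Omega:=(a-r_0/2,a+r_0/2)$ and $x_0\in\Omega$. For $r\le r_0/2$ the integral in \eqref{mass} is zero. For $r>r_0/2$, the Cauchy--Schwarz inequality, \eqref{equiv}, and the restriction on $T$ give
\[
\int_{x_0-r}^{x_0+r}u_0\, dx\le\Big(\frac{2r\,\E(f_0,g_0)}{\lambda}\Big)^{1/2}
\le\frac{8\,\E^{1/2}(f_0,g_0)}{\sqrt\lambda\,r_0^{5/2}}\,r^3
\le\frac{8C_*}{\sqrt\lambda\,T}\,r^3=\frac{r^3}{36\Lambda T}.
\]

$(ii)$ Take $d:=C^*T^{1/3}$, $\Omega:=\{x\in\R:\dist(x,\supp u_0)>d\}$, and $x_0\in\Omega$. For $r\le d$ the integral in \eqref{mass} is zero, while for $r>d$
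\[
\int_{x_0-r}^{x_0+r}u_0\, dx\le M=\frac{d^3}{36\Lambda T}\le\frac{r^3}{36\Lambda T}.
\]
In both cases \eqref{empty} is the desired conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
By \eqref{flat} and the integrability of $u_0$, there is $B>0$ such that $\int_{x_0-r}^{x_0+r}u_0\, dx\le Br^3$ for all $r>0$. Set $T_*:=1/(288\Lambda B)$. Lemma~\ref{L1} gives $\int_0^{T_*}e(t,x_0)\, dt=0$, which is the first claim.

For the second one, we may assume by symmetry that $u_0=0$ in $(x_0,x_0+2\delta)$ for some $\delta>0$. Let $x_1\in\Omega:=(x_0,x_0+\delta)$. If $r\le x_1-x_0$, then $u_0$ vanishes in $(x_1-r,x_1+r)$. Otherwise this interval is contained in $(x_0-2r,x_0+2r)$, and the integral of $u_0$ over it is at most $8Br^3=r^3/(36\Lambda T_*)$. Thus, for $T\in(0,T_*]$, condition \eqref{mass} holds at every point of $\Omega$, and \eqref{empty} follows. Since $x_0\in\overline\Omega$, the claim is proved.
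\end{proof}

\begin{rem}\label{R2}
The second claim of Theorem~\ref{MT2} may fail when $x_0$ is merely an accumulation point of gaps in the initial support, already for the porous medium equation. Let $J_n:=(2^{-n},2^{-n}+4^{-n})$ for $n\ge2$, let $f_0(x):=x^2$ on $[-1,1]\setminus\bigcup_nJ_n$ and $f_0:=0$ elsewhere, and take $g\equiv0$. Then $0\in\overline{\R\setminus\supp f_0}$ and $\int_{-r}^rf_0^2\, dx\le r^5$ for all $r>0$. However, $f_0\ge4^{-n}$ on an interval of length $4^{-n}$ adjacent to $J_n$. The equation is invariant under $f\mapsto h^{-1}f(ht,hx)$, $h>0$, so comparison with a Barenblatt solution shows that $J_n\subset\supp f(T)$ for $T\ge C4^{-n}$, with $C$ independent of $n$. As supports of solutions to the porous medium equation do not shrink \cite{Va07}, the origin is an interior point of $\supp f(T)$ for every $T>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al85}
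N.~D. Alikakos.
On the pointwise behavior of the solutions of the porous medium equation as $t$ approaches zero or infinity.
{\em Nonlinear Anal.}, 9:1095--1113, 1985.

\bibitem{ACK83}
D.~G. Aronson, L.~A. Caffarelli, and S.~Kamin.
How an initially stationary interface begins to move in porous medium flow.
{\em SIAM J. Math. Anal.}, 14:639--658, 1983.

\bibitem{Be96}
F.~Bernis.
Finite speed of propagation and continuity of the interface for thin viscous flows.
{\em Adv. Differential Equations}, 1:337--368, 1996.

\bibitem{BHV93}
F.~Bernis, J.~Hulshof, and J.~L. V\'azquez.
A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions.
{\em J. Reine Angew. Math.}, 435:1--32, 1993.

\bibitem{CV09}
M.~C. Caputo and A.~Vasseur.
Global regularity of solutions to systems of reaction-diffusion with sub-quadratic growth in any dimension.
{\em Comm. Partial Differential Equations}, 34:1228--1250, 2009.

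\bibitem{CS85}
M.~Chipot and T.~Sideris.
An upper bound for the waiting time for nonlinear degenerate parabolic equations.
{\em Trans. Amer. Math. Soc.}, 288:423--427, 1985.

\bibitem{CE98}
A.~Constantin and J.~Escher.
Wave breaking for nonlinear nonlocal shallow water equations.
{\em Acta Math.}, 181:229--243, 1998.

\bibitem{DPGG03}
R.~Dal~Passo, L.~Giacomelli, and G.~Gr\"un.
Waiting time phenomena for degenerate parabolic equations -- a unifying approach.
In {\em Geometric Analysis and Nonlinear Partial Differential Equations}, pages 637--648. Springer, Berlin, 2003.

\bibitem{EMM12}
J.~Escher, A.-V. Matioc, and B.-V. Matioc.
Modelling and analysis of the Muskat problem for thin fluid layers.
{\em J. Math. Fluid Mech.}, 14:267--277, 2012.

\bibitem{Kn77}
B.~F. Knerr.
The porous medium equation in one dimension.
{\em Trans. Amer. Math. Soc.}, 234:381--415, 1977.

\bibitem{LM13}
Ph.~Lauren\c cot and B.-V. Matioc.
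A gradient flow approach to a thin film approximation of the Muskat problem.
{\em Calc. Var. Partial Differential Equations}, 47:319--341, 2013.

\bibitem{LM17}
Ph.~Lauren\c cot and B.-V. Matioc.
Finite speed of propagation and waiting time for a thin-film Muskat problem.
{\em Proc. Roy. Soc. Edinburgh Sect. A}, 147:813--830, 2017.
Statements are numbered as in arXiv:1509.09100.

\bibitem{LM15}
Ph.~Lauren\c cot and B.-V. Matioc.
Self-similarity in a thin film Muskat problem.
{\em SIAM J. Math. Anal.}, 49:2790--2842, 2017.

\bibitem{Mu34}
M.~Muskat.
Two fluid systems in porous media. The encroachment of water into an oil sand.
{\em Physics}, 5:250--264, 1934.

\bibitem{Ut26}
J.~Utley.
Free boundary propagation of a thin-film equation with nonlinear diffusion: scale-consistent methods for optimal results.
arXiv:2609.23022, 2026.

\bibitem{Va84}
J.~L. V\'azquez.
The interfaces of one-dimensional flows in porous media.
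{\em Trans. Amer. Math. Soc.}, 285:717--737, 1984.

\bibitem{Va07}
J.~L. V\'azquez.
{\em The Porous Medium Equation. Mathematical Theory}.
Oxford University Press, Oxford, 2007.

\bibitem{Yo80}
K.~Yosida.
{\em Functional Analysis}.
Springer, Berlin, sixth edition, 1980.

\end{thebibliography}

\end{document}
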